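# Impurity Walls beyond One Loop: A Convergent Expansion of the Metric on Instanton Moduli Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Higgs branch of maximally supersymmetric Yang–Mills theory with arbitrary compact gauge groups and with walls carrying arbitrary hypermultiplets. In generic asymptotic directions in which the bulk group is broken to a torus, we prove that the exact Kähler potential is a convergent series in exponentials of the W-boson masses. Its zeroth term defines a torus-invariant hyperkähler metric. Each first-order term is a product of two wall amplitudes.

For $U(n)$ instantons on a multi-Taub-NUT space we evaluate both orders in closed form. The zeroth order is the one-loop metric of the mirror theory, and the first order is its leading nonperturbative correction. We also show that the metric of an E-type bow without fundamental walls is independent of the interval lengths.

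## 1 Introduction

Electric-magnetic duality often exchanges an exact but implicit description of a moduli space for an explicit but approximate one. Cherkis, O'Hara and Sämann [1] used it in this way for super Yang–Mills theory with fundamental and bifundamental impurity walls. They identified its Higgs branch with a bow moduli space [2], and hence with a moduli space of instantons on the multi-Taub-NUT space $TN_k$. A one-loop computation in the mirror theory then gave the asymptotic metric. That computation leaves out the monopole-instantons of the mirror theory. In this work we obtain the exponential corrections to all orders. We work on the Higgs branch itself, where the problem is classical and can be treated rigorously.

Since no mirror theory is needed, we can allow any bulk gauge groups and any hypermultiplets on the walls. Suppose that the Higgs fields inside the slabs are close to a commuting triplet $\vec y$. A root $\alpha$ then has a W-boson of mass $r_\alpha=|\alpha(\vec y)|$, living in a slab of width $\ell_\alpha$. We show that in generic asymptotic directions the Kähler potential is a convergent series

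$$K=K^{(0)}+\sum_{\mathbf n\neq0}K_{\mathbf n}\exp\Big(-\sum_{\alpha>0}n_\alpha\ell_\alpha r_\alpha\Big),\qquad n_\alpha\in\mathbb Z_{\ge0}.\tag{1}$$

The coefficients are rational functions of the widths, and the series can be differentiated term by term. The precise statement is at the end of Section 4.

For the theory of [1] with equal ranks, $K^{(0)}$ gives the one-loop metric. Its coordinates are the positions $\vec y_a=(x_a,z_a)\in\mathbb R\times\mathbb C$ and the phases $\theta_a$ of the constituents. The sum of the first-order terms is

$$K^{(1)}=-16\sum_j\sum_{a<b\,\in j}\frac{r_{ab}^3}{|z_a-z_b|^2}\,e^{-\ell_jr_{ab}}\cos(\theta_b-\theta_a+\varphi_{ab})\,
\frac{\prod_{\sigma\in j}\rho_{ab\sigma}^{1/2}\prod_{c\in j\pm1}\rho_{abc}^{1/2}}{\prod_{c\in j\setminus\{a,b\}}\rho_{abc}},\tag{2}$$

$$\rho_{abc}=\frac{r_{ac}+r_{bc}-r_{ab}}{r_{ac}+r_{bc}+r_{ab}},\qquad r_{ab}=|\vec y_a-\vec y_b|.$$

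Here $j$ labels the intervals between fundamental walls, $\sigma$ labels the Taub-NUT centers, and $\varphi_{ab}(\vec y)$ is an explicit angle.

The bow moduli space is known to be isometric to the instanton moduli space [3], and to agree with the mirror Coulomb branch as a complex variety [4]. The asymptotic metrics go back to Gibbons and Manton and to Lee, Weinberg and Yi [5]. Bielawski proved that they are exponentially accurate for unitary monopoles [6], and a class of bows is treated in [7]. The corrections themselves are known to all orders for the Atiyah–Hitchin manifold [8]. One-instanton terms were computed semiclassically for $SU(2)$ with and without matter [9], and for pure $SU(N)$ by Fraser and Tong [10]. Twistor descriptions of general Coulomb branches were proposed in [12, 13]. We are not aware of a published derivation of (1) for impurity theories, or of (2).

We borrow several ideas. The variational form of Nahm's equations is Donaldson's [11]. Replacing an interval by two half-lines, and evaluating the resulting metric by factorizing rational functions, is due to Bielawski [6]. Our main step is to combine these with Vey's convergent normal form for integrable systems [14]. The passage of a trajectory near an equilibrium is then treated as by Shilnikov and by Vũ Ngọc [16].

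Section 2 describes the vacuum conditions and the Kähler potential. It also answers a question of [1] about E-type bows. The normal form is derived in Section 3, and the expansion (1) in Section 4. Section 5 applies it to instantons on $TN_k$, and we conclude in Section 6. An existence argument and some elementary identities are in the appendix.

## 2 Impurity walls and the Higgs branch

### 2.1 Field content and vacuum conditions

The bulk consists of slabs $\mathbb R^{1,2}\times[0,\ell_j]$ with compact connected gauge groups $G_j$ of unitary matrices. We treat all slabs at once. Thus $G=\prod G_j$, the widths form a block-scalar matrix $\ell$, and integrals include a sum over slabs. Superscripts $L$ and $R$ denote values at the left and right ends. We fix a maximal torus $T\subset G$ and put $\mathfrak a=i\mathfrak t$.

The bulk fields are a connection $\nabla=\partial_s+v$ and a hermitian triplet $\vec Y$. We write $X=Y_1$ and $Y=Y_2+iY_3$.

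Following [17], we specify the walls by:

- a compact connected group $H$ with a homomorphism $h\mapsto(h^L,h^R)\in G\times G$, which gives the boundary values of gauge transformations;
- a quaternionic representation of $H$, with scalars $\phi$ and complex moment map $\mu_{\mathbb C}$;
- Fayet–Iliopoulos parameters $\vec\nu$, which are invariant linear forms on $i\mathfrak h$.

The vacuum conditions are

$$\nabla Y=[Y,X],\qquad\nabla X=-\tfrac12[Y,Y^\dagger],\tag{3}$$

and, for all $\eta\in i\mathfrak h$,

$$\begin{aligned}\operatorname{tr}(X^R\eta^R-X^L\eta^L)&=\tfrac12\langle\phi,\eta\phi\rangle-\nu_1(\eta),\\ \operatorname{tr}(Y^R\eta^R-Y^L\eta^L)&=-\mu_{\mathbb C}(\phi)(\eta)-(\nu_2+i\nu_3)(\eta).\end{aligned}\tag{4}$$

Let $\mathcal M_\ell$ be the space of solutions with trivial stabilizer, modulo gauge transformations. Its hyperkähler metric descends from $\int(|\delta v|^2+|\delta\vec Y|^2)ds+|\delta\phi|^2$.

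For a triplet $\vec y$ we write $x=y_1$, $z=y_2+iy_3$ and $y(\zeta)=z+2x\zeta-\bar z\zeta^2$. Equations (3) have the Lax form

$$\nabla A=[A,M],\qquad A(\zeta)=Y+2X\zeta-Y^\dagger\zeta^2,\qquad M(\zeta)=X-Y^\dagger\zeta.\tag{5}$$

Let $A_-$ and $A_+$ be the values just before and just after a wall. For the fundamental and the bifundamental walls of [1], conditions (4) read, respectively,

$$A_+-A_-=I(\zeta)J(\zeta);\qquad A_-=C(\zeta)B(\zeta)+\nu(\zeta),\quad A_+=B(\zeta)C(\zeta)+\nu(\zeta).\tag{6}$$

Here $I(\zeta)=I+J^\dagger\zeta$, $J(\zeta)=J-I^\dagger\zeta$, $B(\zeta)=B+C^\dagger\zeta$ and $C(\zeta)=C-B^\dagger\zeta$.

### 2.2 The Kähler potential

We use the standard complex description [11, 18, 19, 4]. The space $\mathcal M_\ell$ consists of the solutions of the complex equations in (3) and (4), modulo complex gauge transformations, which have trivial stabilizer and are $\nu_1$-stable in the sense of geometric invariant theory. This complex manifold is independent of the widths.

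The vacuum in a complex gauge orbit is the minimum of a convex functional. The minimum value is the Kähler potential:

$$K=\min\Big[\int\mathcal L\,ds+\kappa(h)\Big],\qquad\mathcal L=\operatorname{tr}(2X^2+YY^\dagger),\qquad\kappa(h)=|h\phi|^2+\chi_\nu(h).\tag{7}$$

Here $h\in H^{\mathbb C}$ is the complex gauge transformation at the walls. The homomorphism $\chi_\nu:H^{\mathbb C}\to\mathbb R$ is defined by $\chi_\nu(e^{-\eta})=4\nu_1(\eta)$. As usual, $K$ changes by a pluriharmonic term $\chi_\nu$ when the representative of the orbit is changed. The metric is $K_{i\bar k}\,dw^id\bar w^k$ in holomorphic coordinates $w^i$.

Where $Y$ is regular semisimple, we can write $Y=gzg^{-1}$ with $z\in\mathfrak t^{\mathbb C}$ and $(\nabla+X)g=0$. The *complex data* are then $(z,g^L,g^R,\phi)$. Locally, they are taken modulo $H^{\mathbb C}$ and modulo simultaneous right multiplication of $g^L$ and $g^R$ by $T^{\mathbb C}$.

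The *translations* $g^R\mapsto g^Re^{-t}$, with $t\in\mathfrak t^{\mathbb C}$, act on these data and commute with $H^{\mathbb C}$. The bulk part of the holomorphic symplectic form is, up to sign, $d\operatorname{tr}\big(z[g^{-1}dg]^R_L\big)$. The translations therefore preserve this form and have moment map $z$.

Under a hermitian variation $\delta g=-\eta g$, $\delta\phi=-\eta\phi$, we have $\delta X=\nabla\eta$ and $\delta Y=[Y,\eta]$. On solutions of (3),

$$\delta\!\int\!\mathcal L\,ds=4\big[\operatorname{tr}X\eta\big]^R_L,\qquad\delta\kappa=-2\langle\phi,\eta\phi\rangle+4\nu_1(\eta).\tag{8}$$

### 2.3 Moving the walls

Since $K$ is the action of a mechanical system with time $s$, it obeys the Hamilton–Jacobi equation at fixed complex data:

$$\frac{\partial K}{\partial\ell_j}=-E_j,\qquad E_j=\operatorname{tr}_j(2X^2-YY^\dagger).\tag{9}$$

The energy $E_j$ is half the coefficient of $\zeta^2$ in $\operatorname{tr}_jA(\zeta)^2$.

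Suppose that the gauge transformations at one end of slab $j$ are unconstrained, as they are next to a bifundamental wall. Then the slab can be shrunk to zero width. Indeed, gauging its complex holonomy to the identity identifies the stable complex data with those of the theory at $\ell_j=0$.

The potential $K$ is continuous in this limit. A path whose ends are a distance $d$ apart in $G_j\backslash G_j^{\mathbb C}$ costs at least a constant times $d^2/\ell_j$, while a constant path costs $O(\ell_j)$. The limiting problem with $d=0$ has an isolated minimum, so the minima converge by convexity.

There are two consequences. First, $\operatorname{tr}A^2$ is the same on both sides of a bifundamental wall with equal ranks. Such a wall can therefore be moved onto its neighbor without changing $K$.

Second, consider a bow without fundamental walls whose graph is an affine E-type diagram. We divide by the overall $U(1)$, which acts trivially. At each end of an interval, $A$ is a constant scalar plus the sum of the products $BC$ or $CB$ of the attached edges. We claim that each such product has a spectrum that is constant on the moduli space.

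To see this, argue inwards along a leg. If two consecutive edges are attached to opposite ends of an interval, conservation of the spectrum of $A$ passes the claim from one to the other. Otherwise one end of the interval is free, so $A$ is a constant scalar, and the claim follows again. This second case also starts the induction.

Every interval has an end with at most one edge. Hence every $E_j$ is a constant, and by (9) the metric is independent of the lengths. Letting them tend to zero shows that it is the metric of the quiver variety. For these representations, this proves the expectation stated in the conclusions of [1].

## 3 The bulk equations near an abelian vacuum

### 3.1 Commuting integrals

At fixed $z$, equations (3) are Hamilton's equations on $P=G\backslash(G^{\mathbb C}\times i\mathfrak g)$, whose points are pairs $(g,X)$. The Liouville form and the Hamiltonian are

$$\Theta=-4\operatorname{Re}\operatorname{tr}(X\,dg\,g^{-1}),\qquad E=\textstyle\sum_jE_j.$$

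The spectral invariants of $A(\zeta)$ Poisson commute. This is the usual Adler–Kostant–Symes property, and it can be checked directly.

The differential of a real spectral invariant is the constant term of $\operatorname{tr}(\Phi\,\delta A/\zeta)$. Here $\Phi=\sum\Phi_k\zeta^k$ commutes with $A$ and satisfies $\Phi_{-k}=(-1)^k\Phi_k^\dagger$. The differential is thus $2\operatorname{tr}\Phi_0\delta X+2\operatorname{Re}\operatorname{tr}\Phi_1\delta Y$, and the Hamiltonian flow is

$$\dot gg^{-1}=-\tfrac12\Phi_0,\qquad2\dot X=\tfrac12\big([Y,\Phi_1]+\text{h.c.}\big)=[Y,\Phi_1]+[X,\Phi_0].$$

The last equality is the constant term of $[A/\zeta,\Phi]=0$. These equations say that $\dot A=[A,\frac12\Phi_0+\sum_{k>0}\Phi_k\zeta^k]$. The flow is isospectral, so the invariants commute.

Right multiplication by $T^{\mathbb C}$ has as its moment map a multiple of the $\mathfrak t^{\mathbb C}$-part of $g^{-1}Xg$. This part is half the $\zeta$-derivative of the eigenvalues of $A$ at $\zeta=0$, so it is a spectral invariant. We call its hermitian part $x$ and put $\vec y=(x,z)$.

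### 3.2 Normal coordinates

We call $\vec y$ **generic** if $\alpha(z)\neq0$ for all roots, and if any two roots $\alpha\neq\pm\beta$ with $\alpha(\vec y)$ parallel to $\beta(\vec y)$ are orthogonal. For a regular triplet, the first condition is a choice of complex structure. For $U(N)$, the second says that no three eigenvalues $\vec y_a$ are collinear.

The zeros of $\alpha(y(\zeta))$ are $\zeta_{\pm\alpha}$, where

$$\zeta_\alpha=\frac{\alpha(x)+r_\alpha}{\overline{\alpha(z)}},\qquad\zeta_{-\alpha}=-1/\bar\zeta_\alpha.$$

Choose root vectors with $e_{-\alpha}=e_\alpha^\dagger$ and $\operatorname{tr}e_\alpha e_{-\alpha}=1$. Write $g=e^{-\xi}e^{-\tau}$, with $\tau\in\mathfrak a$ and $\xi=\sum\xi_\alpha e_\alpha$ hermitian. Then $\Theta=4\operatorname{tr}x\,d\tau+\Theta_{\rm red}$. At fixed $\vec y$, the reduced space has coordinates $\xi_\alpha$ and $X_\alpha$, and its origin is an equilibrium. Put

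$$p_\alpha=\sqrt{2/r_\alpha}\,(X_\alpha-r_\alpha\xi_\alpha),\qquad q_\alpha=\sqrt{2/r_\alpha}\,(X_\alpha+r_\alpha\xi_\alpha),\qquad S_\alpha=p_{-\alpha}q_\alpha.$$

Changing the sign of $\alpha$ conjugates each of these. Sums over $\alpha$ run over all roots unless stated otherwise.

To lowest order, $\Theta_{\rm red}=4\sum X_{-\alpha}d\xi_\alpha$. This equals $\sum p_{-\alpha}dq_\alpha$ up to an exact form. The $\mathfrak a$-part of $X$ is $x-\frac12[\xi,[\xi,x]]_{\mathfrak a}$ to second order. Hence, to this order,

$$E=\operatorname{tr}(2x^2-z\bar z)+2\sum\big(|X_\alpha|^2-r_\alpha^2|\xi_\alpha|^2\big)=\operatorname{tr}(2x^2-z\bar z)+\sum r_\alpha S_\alpha.$$

To first order, the root components of $A$ are $A_\alpha=\alpha(z)\xi_\alpha+2X_\alpha\zeta+\overline{\alpha(z)}\xi_\alpha\zeta^2$. In particular,

$$A_\alpha(\zeta_\alpha)=\sqrt{2r_\alpha}\,\zeta_\alpha q_\alpha+\dots,\qquad A_{-\alpha}(\zeta_\alpha)=\sqrt{2r_\alpha}\,\zeta_\alpha p_{-\alpha}+\dots\tag{10}$$

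By genericity, the function $\alpha^2$ on $\mathfrak t^{\mathbb C}$ is invariant under the stabilizer of $y(\zeta_\alpha)$ in the Weyl group. It therefore extends to an analytic invariant function $\Delta_\alpha$ near $y(\zeta_\alpha)\in\mathfrak g^{\mathbb C}$. The leading term of $\Delta_\alpha(A(\zeta_\alpha))$ is $2|\alpha|^2A_\alpha A_{-\alpha}$. Thus the spectral invariants

$$F_\alpha=\frac{\Delta_\alpha(A(\zeta_\alpha))}{4|\alpha|^2r_\alpha\zeta_\alpha^2}=S_\alpha+\text{cubic and higher terms}$$

define an integrable system with a nondegenerate singular point of focus-focus type.

We now use Vey's theorem [14] in the following form. *Let analytic functions $F_\alpha=S_\alpha+\dots$ Poisson commute and depend analytically on parameters. Then there is an analytic canonical change of coordinates, tangent to the identity and analytic in the parameters, after which every analytic function commuting with the $F_\alpha$ depends only on $S$ and the parameters.* The version with parameters is the theorem for nondegenerate singular points of positive rank [15], with the parameters taken as additional momenta.

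We apply the theorem in each slab and keep the names $p,q$ for the new coordinates. Their dependence on $x$ produces a term proportional to $dx$ in $\Theta$, which we absorb by a shift of $\tau$. At fixed $z$ we obtain

$$\Theta=4\operatorname{tr}x\,d\tau+\sum p_{-\alpha}dq_\alpha+df,\qquad E=E(\vec y,S).\tag{11}$$

The function $f(\vec y,p,q)$ and the shift of $\tau$ are analytic and vanish at $p=q=0$. The flow is now explicit. The quantities $x$ and $S$ are constant, and

$$\dot\tau=\tfrac14\partial_xE,\qquad\dot q_\alpha=\Omega_\alpha q_\alpha,\qquad\dot p_{-\alpha}=-\Omega_\alpha p_{-\alpha},\qquad\Omega_\alpha=\frac{\partial E}{\partial S_\alpha}=r_\alpha+O(S).\tag{12}$$

The moment map of the compact torus is also a function of $\vec y$ and $S$. Its flow rescales each $p_\alpha$ and $q_\alpha$, and periodicity forces the weights to be constant. So $p_\alpha$ and $q_\alpha$ have $T$-charge $\alpha$.

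This gives a **selection rule**: along a trajectory with $q=0$, an analytic function of charge $\alpha$ equals its linear term up to $o(e^{-r_\alpha s})$.

Indeed, a monomial $p_{\beta_1}\cdots p_{\beta_k}$ with $\sum\beta_i=\alpha$ decays at the rate $\sum r_{\beta_i}\ge r_\alpha$. Equality requires every $\beta_i(\vec y)$ to point along $\alpha(\vec y)$. Distinct roots with this property are orthogonal, which forces $k=1$. The same rule holds for $p=0$ and $s\to-\infty$.

## 4 Asymptotics of the Higgs branch

### 4.1 Limiting vacua

Replace each slab by two half-lines: $s\ge0$ attached to its left wall, and $s\le0$ attached to its right wall. A *limiting vacuum* $m$ is a solution of (3) and (4) on these half-lines which has $v=0$ for large $|s|$ and tends exponentially to the same $\vec y\in\mathfrak a\otimes\mathbb R^3$ on both.

Far from the walls, a gauge transformation must equal the same element of $T$ on both half-lines. Allowing two different elements gives an action of $T$ on the equivalence classes. Let $\mathcal M_\infty$ be the set of classes with trivial stabilizer and generic $\vec y$. The appendix gives a sufficient condition for their existence.

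Normalize $g(s)$ on each half-line by $ge^{xs}\to1$. We associate to $m$ the complex data

$$\psi_\ell(m)=(z,\ g^L,\ g^Re^{-\ell x},\ \phi).\tag{13}$$

The two half-line solutions eventually enter the normal chart, with $q=0$ and $p=0$ respectively. We extend the normal coordinates and $f$ to neighborhoods of their initial points by following the true flow for a fixed time and returning along the model flow (12). Equation (11) continues to hold. At $m$ we have $\tau^L=\tau^R=0$.

The transformation to the gauge $v=0$ is analytic in $p$ (or $q$) and $T$-equivariant. It does not change the linear terms (10), because $\alpha(y(\zeta_\alpha))=0$. The selection rule therefore identifies $p^L$ and $q^R$ with the *wall amplitudes*

$$\begin{aligned}c^L_\alpha&=\lim_{s\to\infty}e^{r_\alpha s}A_{-\alpha}(s,\zeta_\alpha)=\sqrt{2r_\alpha}\,\zeta_\alpha\,p^L_{-\alpha},\\ c^R_\alpha&=\lim_{s\to-\infty}e^{-r_\alpha s}A_{\alpha}(s,\zeta_\alpha)=\sqrt{2r_\alpha}\,\zeta_\alpha\,q^R_\alpha.\end{aligned}\tag{14}$$

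### 4.2 The matching equations

Fix $m$. Let $\Lambda$ be the space of triples $(h,X^L,X^R)$, modulo $H$, which satisfy the real equation in (4) with $h\phi$ in place of $\phi$.

Near the point given by $m$, this is an analytic manifold of dimension $2\dim G$. Indeed, if $\eta$ annihilates the image of the differential of the equation, then $\eta^L=\eta^R=0$ and $\eta\phi=0$. Since the stabilizer is trivial, $\eta=0$.

The maps to $(h^Lg^L,X^L)$ and $(h^Rg^R,X^R)$ make both sets of normal coordinates into functions on $\Lambda$. By (4) and (8),

$$d\kappa=\Theta^L-\Theta^R\quad\text{on }\Lambda.\tag{15}$$

None of these objects depends on $\ell$.

To find the vacuum with complex data $\psi_\ell(m)$, we join the two ends by the flow (12). The conditions are

$$\begin{aligned}x^R&=x^L,&\tau^R-\tau^L+\ell x&=\tfrac14\ell\,\partial_xE,\\ q^L_\alpha&=\epsilon_\alpha e^{-\ell_\alpha(\Omega_\alpha-r_\alpha)}q^R_\alpha,\qquad&p^R_{-\alpha}&=\epsilon_\alpha e^{-\ell_\alpha(\Omega_\alpha-r_\alpha)}p^L_{-\alpha}.\end{aligned}\tag{16}$$

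Here $\epsilon_\alpha=e^{-\ell_\alpha r_\alpha}$. The quantities $x$ and $r_\alpha$ belong to $m$, while $S$, $E$ and $\Omega$ are evaluated at the left end. These are $2\dim G$ real equations for a point of $\Lambda$.

A solution near the base point gives an exact vacuum. Since $\operatorname{Re}\Omega_\alpha>0$, each $|p_\alpha|$ decreases away from the left wall and each $|q_\alpha|$ decreases away from the right wall. The middle of the trajectory therefore stays in the normal chart.

Along a trajectory, $\mathcal L\,ds=\Theta-E\,ds$. The exact Kähler potential is thus

$$K=\kappa+f^R-f^L+4\operatorname{tr}x^L(\tau^R-\tau^L+\ell x)+\sum\ell_\alpha\Omega_\alpha S_\alpha-\sum\ell_jE_j.\tag{17}$$

From now on we regard $\epsilon_\alpha=\epsilon_{-\alpha}$ in (16) as independent variables. At $\epsilon=0$ the base point is a solution. We take $\delta_0\mathsf L\le\ell_j\le\mathsf L$, with $\delta_0>0$ fixed and $\mathsf L$ large.

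### 4.3 The linearized problem

We claim that the Jacobian of (16) at $\epsilon=0$ has an inverse of norm $O(\mathsf L^2)$.

Let $w$ be a tangent vector to $\Lambda$ satisfying

$$\delta q^L=0,\qquad\delta p^R=0,\qquad\delta x^L=\delta x^R=:\delta x.\tag{18}$$

On such a vector, the remaining equation linearizes to $D(w)=\delta\tau^R-\delta\tau^L-\ell\,\delta x$.

The vector $w$ determines a hermitian variation $\eta$ on the walls and on the half-lines. Linearizing (3) and (4) gives

$$\nabla^2\eta=\sum_i[Y_i,[Y_i,\eta]],\qquad\big[\operatorname{tr}\eta\nabla\eta\big]^R_L=-|\eta\phi|^2.$$

By (12) and (18), $\eta(s)=\delta\tau^{L,R}+s\,\delta x$ up to exponentially decaying terms. Integrating by parts over $|s|\le\ell_j/2$ on both half-lines, we find

$$Q:=|\eta\phi|^2+\int\Big(|\nabla\eta|^2+\sum_i|[Y_i,\eta]|^2\Big)ds=-\operatorname{tr}\big(D(w)\,\delta x\big)+O(e^{-c\mathsf L})|w|^2.\tag{19}$$

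The unit intervals farthest from the walls give $|\delta x|^2\le CQ+O(e^{-c\mathsf L})|w|^2$.

The wall term and the unit intervals next to the walls give

$$|w|^2\le C\big(Q+|\delta\tau^R-\delta\tau^L|^2\big).$$

To see this, suppose that these contributions to $Q$ vanish and that $\delta\tau^R=\delta\tau^L$. Then $\eta$ is parallel, commutes with $\vec Y$, annihilates $\phi$, and has the same limit on both half-lines. It generates a stabilizer of $m$, so $w=0$. We thus have a positive definite quadratic form on a finite-dimensional space, and it is independent of $\ell$.

Combining the two inequalities with (19) gives $|w|\le C\mathsf L\,|D(w)|$ for large $\mathsf L$. In particular, the solution space of (18) has dimension at most $\dim T$. Counting dimensions shows that the conditions (18) are independent. They do not involve $\ell$, so they have a bounded right inverse. The entries of the Jacobian are $O(\mathsf L)$, and the claim follows.

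### 4.4 Convergence

Complexify the analytic coordinates on $\Lambda$. On a ball of radius $1/\mathsf L$, and for $|\epsilon|\le1$, the expressions in (16) and (17) are holomorphic and of size $O(\mathsf L)$. By Cauchy's estimates, their derivatives are bounded by powers of $\mathsf L$.

The contraction mapping principle and Section 4.3 now give a solution of (16) that is holomorphic on a polydisc $|\epsilon_\alpha|<\mathsf L^{-c}$, for some $c$. The physical values of $\epsilon_\alpha$ are exponentially small, so they lie well inside this polydisc. Substituting the solution into (17) gives the convergent series (1).

The Taylor coefficients of (16) and (17) are polynomials in $\ell$. Hence the $K_{\mathbf n}$ are rational in $\ell$ and can be found recursively.

It remains to let $m$ vary. The vacuum just constructed has trivial stabilizer. Indeed, as $\mathsf L\to\infty$, any sequence of its symmetries subconverges to a symmetry of $m$, and $H$ has no small subgroups.

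The quotient of the complex data is therefore a manifold near $\psi_\ell(m)$, and by translation also near $\psi_0(m)$. The limiting vacua near $m$ are the pairs, consisting of nearby complex data and a point of their $\Lambda$, which satisfy

$$q^L=p^R=0,\qquad x^L=x^R,\qquad\tau^L=\tau^R.$$

The first three conditions are independent by Section 4.3, and translations change only the last. So $\mathcal M_\infty$ is an analytic manifold of the same dimension as $\mathcal M_\ell$. The solution spaces of (18) form a vector bundle over it, which makes all the constants above locally uniform.

Now fix a holomorphic chart around $\psi_0(m)$ and translate it by the constant $e^{-\ell x(m)}$. In this chart, the Taylor coefficients of $\psi_\ell$ at $m$ are polynomials in $\ell$. Inverting $\psi_\ell$ means solving

$$q^L=p^R=0,\qquad x^L=x^R,\qquad\tau^R-\tau^L+\ell x(m)=\ell x^L$$

for given complex data. The linearization consists of (18) and $D$. Hence $\psi_\ell$ is a local diffeomorphism. The derivatives of its inverse are rational in $\ell$ and bounded by powers of $\mathsf L$.

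Finally, the Jacobian of (16) stays invertible on a complex neighborhood of $m$ whose radius is a negative power of $\mathsf L$. Cauchy's estimates in $m$ and $\epsilon$ give, after enlarging $c$,

$$|\partial^i_mK_{\mathbf n}|\le C_i\,\mathsf L^{c(i+|\mathbf n|)}.\tag{20}$$

### 4.5 The first two orders

At $\epsilon=0$, equation (17) becomes

$$K^{(0)}=\operatorname{tr}\ell(2x^2+z\bar z)+|\phi|^2+\int\big(\mathcal L-\mathcal L|_\infty\big)ds,\tag{21}$$

where the integral is over all the half-lines. Only the first term depends on the widths.

To first order in $\epsilon$, equations (11) and (15) give

$$\delta(\kappa+f^R-f^L)=-4\operatorname{tr}x\,\delta(\tau^R-\tau^L)+\sum p^L_{-\alpha}\delta q^L_\alpha.$$

The next term of (17) varies by $4\operatorname{tr}x\,\delta(\tau^R-\tau^L)+4\operatorname{tr}\ell x\,\delta x^L$. The last two together vary by $-4\operatorname{tr}\ell x\,\delta x^L$. Only the sum over roots survives. Since $\delta q^L_\alpha=\epsilon_\alpha q^R_\alpha$, we obtain

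$$K^{(1)}=\sum_\alpha\frac{c^L_\alpha c^R_\alpha}{2r_\alpha\zeta_\alpha^2}\,e^{-\ell_\alpha r_\alpha}.\tag{22}$$

Each term describes a W-boson emitted by one wall and absorbed by the other.

Let $g^{(0)}$ be the metric with potential $K^{(0)}$, where $K^{(0)}$ changes under $H^{\mathbb C}$ by the same rule as $K$. In the chart of Section 4.4, its value at $m$ is rational in $\ell$ and exponentially close to the exact metric.

A Kähler metric is hyperkähler for a given holomorphic symplectic form precisely when the two satisfy a pointwise algebraic identity. For $g^{(0)}$, the error in this identity is both rational in $\ell$ and exponentially small, so it vanishes. The identity bounds the inverse of $g^{(0)}$ by a power of $\mathsf L$. Being exponentially close to a positive metric, $g^{(0)}$ is then positive.

The potential (21) is $T$-invariant, and $\psi_\ell$ intertwines the $T$-action with translations. By (8), the derivative of $K$ along a translation $t\in\mathfrak a$ is $4\operatorname{tr}x^Rt$. The same rationality argument gives

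$$\partial_tK^{(0)}=4\operatorname{tr}xt.\tag{23}$$

Altogether, we have proved the following.

> **Expansion of the metric.** Consider any gauge groups and walls as in Section 2.1. Let $\mathcal K\subset\mathcal M_\infty$ be compact, and let $\delta_0\mathsf L\le\ell_j\le\mathsf L$ with $\mathsf L$ sufficiently large.
>
> - The map $\psi_\ell$ is a local diffeomorphism from a neighborhood of $\mathcal K$ into $\mathcal M_\ell$.
> - On each of finitely many charts covering $\mathcal K$, the exact Kähler potential is the series (1). Its coefficients are analytic in $m$, rational in $\ell$, and obey (20). The series converges absolutely with all its derivatives.
> - The term (21) defines a hyperkähler metric with a triholomorphic $T$-action whose moment map is $\vec y$.
> - The terms with $|\mathbf n|=1$ sum to (22). With $\mathcal S=\min_\alpha\ell_\alpha r_\alpha$, the terms with $|\mathbf n|>d$ contribute $O(\mathsf L^{c_d}e^{-(d+1)\mathcal S})$ to the metric.

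The argument is unchanged if $\vec\nu$ is included among the coordinates of $\mathcal M_\infty$.

The result also describes infinity at fixed widths. The rescaling

$$(v(s),\vec Y(s),\phi,\vec\nu,\ell)\mapsto(Rv(Rs),R\vec Y(Rs),\sqrt R\,\phi,R\vec\nu,\ell/R)$$

multiplies $K$ by $R$. Eigenvalues of order $R$ at fixed $\ell$ and $\vec\nu$ thus correspond to eigenvalues of order one at widths $R\ell$ and parameters $\vec\nu/R$.

## 5 Instantons on the multi-Taub-NUT space

### 5.1 Coordinates

Consider the theory of [1] on a circle, with $n\ge2$ fundamental walls at $s=\lambda_j$, with $k$ bifundamental walls, and with all ranks equal to $N$. This is the case in which both the theory and its mirror have the Lagrangian of [1].

By Section 2.3, we may move every bifundamental wall to the right, onto the next fundamental wall. This leaves $n$ slabs of widths $\ell_j=\lambda_{j+1}-\lambda_j$.

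We write $a\in j$ for the eigenvalues in slab $j$, and $\sigma\in j$ for the bifundamental walls that came from it. We put $\vec y_\sigma=\vec\nu_\sigma$ and $\vec y_{ab}=\vec y_a-\vec y_b$. For $n=2$, sums and products over $j\pm1$ count the other slab twice.

We take $\vec y_a=R\hat y_a$ with $R$ large, where $\hat y$ ranges over a compact set of configurations. We require that no three of the points $\hat y_a,0$ be collinear, and that their $z$-coordinates be distinct.

Let $\mathcal B_j$ be the ordered product of the $B_\sigma$ with $\sigma\in j$. The functions

$$z_a,\qquad u_a=\frac{J_{j+1}\mathcal B_j\,g^Re_a}{J_j\,g^Le_a},\qquad a\in j,\tag{24}$$

are holomorphic coordinates.

To check this, consider the complex equations at one wall. Each $B_\sigma$ is invertible and can be gauged to the identity, which fixes $C_\sigma$. Diagonalize $Y_-$. The spectrum of $Y_+=Y_-+IJ$ then fixes each product $J_aI_a$ to a nonzero value. The remaining torus sets $J_a=1$. So at fixed $z$ the complex wall equations have a single orbit of solutions, and it is free. Only the translations remain, and these rescale the $u_a$.

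By the appendix, there is exactly one $T$-orbit of limiting vacua for each $\vec y$. The moment map of a free action is a submersion, so these orbits form a torus bundle. Section 4 therefore applies uniformly on our compact set.

### 5.2 The wall amplitudes

Write $\zeta_{ab}$ and $c_{ab}^{L,R}$ for the quantities belonging to the root $e_a-e_b$. Let $\mu_a(\zeta)=x_a-\bar z_a\zeta$. At $\zeta_{ab}$ we have $\mu_b-\mu_a=r_{ab}$.

Away from these points, the eigenlines of $A$ are distinct and converge exponentially. Each half-line then has unique Jost solutions $f_a^{L}$ or $f_a^R$ with

$$(\nabla+M)f_a=0,\qquad Af_a=y_a(\zeta)f_a,\qquad e^{s\mu_a}f_a\to e_a.$$

At $\zeta=0$ they are the columns of $g$.

Put $F^*(\zeta)=F(-1/\bar\zeta)^\dagger$. We have $(A/\zeta)^*=A/\zeta$ and $M^*=A/\zeta-M$. It follows that, at $s=0$, the rows $f_a^*$ are the basis dual to the $f_a$. In particular, $f_a(0,\zeta)$ is regular at $\zeta=\infty$.

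Near $\zeta_{ab}$, restrict to the rank-two spectral subbundle belonging to $y_a$ and $y_b$. On $s\ge0$, Levinson's theorem [20] gives flat sections, holomorphic in $\zeta$, which behave as $e^{-s\mu_b}e_b$ and $e^{-s\mu_a}e_a$. The first is subdominant, so it is an eigenvector and equals $f^L_b$. The second, $\tilde f$, obeys $A\tilde f=y_a\tilde f+\gamma(\zeta)f^L_b$. Hence $f^L_a=\tilde f+\gamma f^L_b/y_{ab}$.

The number $\gamma(\zeta_{ab})$ is an analytic function of $p$ of charge $e_b-e_a$, with the same linear term as $A_{ba}(\zeta_{ab})$. It is multiplied by $e^{-r_{ab}s}$ when the solution is shifted by $s$. By the selection rule, it equals $c^L_{ab}$. The other half-line is treated in the same way, and we find

$$\lim_{\zeta\to\zeta_{ab}}y_{ab}f^L_a=c^L_{ab}f^L_b,\qquad\lim_{\zeta\to\zeta_{ab}}y_{ab}f^R_b=-c^R_{ab}f^R_a.\tag{25}$$

These are the only poles of the Jost solutions.

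For $a\in j$, define the rational functions

$$h^L_a=J_j(\zeta)f^L_a(0,\zeta),\qquad h^R_a=J_{j+1}(\zeta)\mathcal B_j(\zeta)f^R_a(0,\zeta).$$

At a fundamental wall, (6) gives

$$\frac{\det(\eta-A_\mp)}{\det(\eta-A_\pm)}=1\pm J(\eta-A_\pm)^{-1}I,\qquad\eta\in\mathbb C.$$

Take the residue at $\eta=y_a(\zeta)$, and use $J^*=I/\zeta$ and $B^*=-C/\zeta$. With $b$ running over $j\setminus\{a\}$, we get

$$h^L_ah^{L*}_a=\frac{\prod_{c\in j-1}y_{ac}/\zeta}{\prod_by_{ab}/\zeta},\qquad h^R_ah^{R*}_a=\frac{\prod_{\sigma\in j}(y_{\sigma a}/\zeta)\prod_{c\in j+1}y_{ca}/\zeta}{\prod_by_{ba}/\zeta}.\tag{26}$$

Each factor in the numerators has two antipodal zeros. We must decide which of them belongs to $h_a$.

Use the R-symmetry to rotate a zero of $h_a$ to $\zeta=0$. Follow a unit eigenvector $e$ of $Y$, with eigenvalue $z_a$, and put $\langle X\rangle=\langle e,Xe\rangle$. This quantity never increases from left to right:

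- In the bulk, its derivative is $-\frac12|(Y-z_a)^\dagger e|^2-2|(X-\langle X\rangle)e|^2$.
- At a fundamental wall with $Je=0$, the vector $e$ remains an eigenvector, and the jump is $-\frac12|I^\dagger e|^2$.
- At a bifundamental wall, let $e'$ be a unit vector with $Be\in\mathbb Ce'$ and $Ce'\in\mathbb Ce$. Then $2(\langle X\rangle-\nu_1)$ changes from $|C^\dagger e|^2-|Be|^2$ to $|Ce'|^2-|B^\dagger e'|^2$. We have $|Ce'|\le|C^\dagger e|$ and $|Be|\le|B^\dagger e'|$.

If $h^L_a$ vanishes, the eigenvector continues to the left and tends to some $e_c$. Then $x_a\le x_c$, so the zero is $\zeta_{ac}$.

If $h^R_a$ vanishes, there are two cases. Either some $B_\sigma$ annihilates the eigenvector, which gives $x_a\ge\nu_{1\sigma}$ and the zero $\zeta_{\sigma a}$. Or $J$ annihilates it, which gives $x_a\ge x_c$ and the zero $\zeta_{ca}$.

Introduce the linear functions

$$\pi_{ab}(\zeta)=\frac{r_{ab}+x_{ab}-\bar z_{ab}\zeta}{\sqrt{r_{ab}+x_{ab}}},\qquad\pi_{ab}(\zeta_{ab})=0,\qquad\pi_{ab}\pi_{ab}^*=y_{ab}/\zeta.$$

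The zeros, the poles and (26) determine $h^L_a$ and $h^R_a$ up to constant phases. Therefore

$$u_a(\zeta):=e^{-\ell_j\mu_a}\frac{h^R_a}{h^L_a}=e^{i\theta_a-\ell_j\mu_a}\,\frac{\prod_{\sigma\in j}\pi_{\sigma a}\prod_{c\in j+1}\pi_{ca}}{\prod_{c\in j-1}\pi_{ac}}\prod_b\frac{\pi_{ab}}{\pi_{ba}},\tag{27}$$

where $\theta_a$ are angles on the torus fiber. By (13), $u_a(0)$ is the value of the coordinate (24) at $\psi_\ell(m)$. So (27) gives the map $\psi_\ell$ explicitly.

By (25), it also gives the product of the amplitudes:

$$c^L_{ab}c^R_{ab}\,e^{-\ell_jr_{ab}}=-\lim_{\zeta\to\zeta_{ab}}y_{ab}(\zeta)^2\,\frac{u_b(\zeta)}{u_a(\zeta)}.\tag{28}$$

### 5.3 The one-loop metric and its first correction

The metric $g^{(0)}$ has dimension $4nN$ and a free triholomorphic action of a torus of rank $nN$. Such a metric has the form [18]

$$g^{(0)}=\sum V_{ab}\,d\vec y_a\cdot d\vec y_b+\sum(V^{-1})_{ab}(d\theta_a+\omega_a)(d\theta_b+\omega_b),$$

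where $V$ determines the connection $\omega$ up to local gauge equivalence.

Put $t_a=-\log|u_a(0)|$. At fixed $z$, equation (23) gives $(V^{-1})_{ab}=\frac14\partial_{t_a}\partial_{t_b}K^{(0)}=\partial x_a/\partial t_b$. Differentiating (27), with $\partial_x\log(r+x)=1/r$, we obtain

$$\sum V_{ab}\,d\vec y_a\cdot d\vec y_b=\sum_j\bigg[\sum_{a\in j}\Big(\ell_j+\sum_{\sigma\in j}\frac1{2r_{a\sigma}}\Big)d\vec y_a^{\,2}+\sum_{a\in j,\,c\in j+1}\frac{d\vec y_{ac}^{\,2}}{2r_{ac}}-\sum_{a<b\,\in j}\frac{d\vec y_{ab}^{\,2}}{r_{ab}}\bigg].\tag{29}$$

This is the one-loop metric, with its tree-level, fundamental, bifundamental and vector contributions. The bifundamental term printed in [1] contains only off-diagonal entries. In (29) it is a complete square, as in [6], because a bifundamental couples to the difference of two vector multiplets.

Next, insert (28) into (22). The appendix shows that $y_{ab}\pi_{ba}/\pi_{ab}$ tends to $4r_{ab}^2\zeta_{ab}/|z_{ab}|$ at $\zeta_{ab}$. Hence

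$$K^{(1)}=-8\sum_j\sum_{a\neq b\,\in j}\frac{r_{ab}^3}{|z_{ab}|^2}\,\Pi_{ab}\,e^{-\ell_jr_{ab}+i(\theta_b-\theta_a)},\tag{30}$$

$$\Pi_{ab}=\prod_{\sigma\in j}\frac{\pi_{\sigma b}}{\pi_{\sigma a}}\prod_{c\in j+1}\frac{\pi_{cb}}{\pi_{ca}}\prod_{c\in j-1}\frac{\pi_{ac}}{\pi_{bc}}\prod_{c\in j\setminus\{a,b\}}\frac{\pi_{bc}\pi_{ca}}{\pi_{ac}\pi_{cb}}\ \Bigg|_{\zeta=\zeta_{ab}}.$$

The terms $(a,b)$ and $(b,a)$ are complex conjugates. The appendix also shows that $|\pi_{cb}/\pi_{ca}|^2=|\pi_{ac}/\pi_{bc}|^2=\rho_{abc}$ at $\zeta_{ab}$. This proves (2), with $\varphi_{ab}=\arg\Pi_{ab}$. We have arrived at the following result.

> **The instanton metric beyond one loop.** In the region of Section 5.1, define $(\vec y,\theta)$ by equating the holomorphic coordinates (24) with (27) at $\zeta=0$. The exact Kähler potential is the convergent series (1). Its zeroth term gives the metric (29), and its first-order terms sum to (2). With all derivatives,
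> $$K=K^{(0)}+K^{(1)}+O(R^ce^{-2\mathcal S}),\qquad\mathcal S=\min_{j}\min_{a\ne b\,\in j}\ell_jr_{ab},$$
> where $c$ depends on the number of derivatives.

The first correction is visible in the curvature. Let $(a,b)$ be a pair that attains $\mathcal S$. As $R\to\infty$, the coefficients of $g^{(0)}$ in the coordinates $(z,\log u)$ tend to constants, and their derivatives tend to zero.

To leading order, $\partial_{z_a}^2\partial_{\bar z_a}^2$ multiplies the $(a,b)$ term of (30) by $(\ell_j|z_{ab}|/2r_{ab})^4\neq0$. The curvature therefore has a Fourier mode $e^{i(\theta_b-\theta_a)}$ of exact order $Re^{-\mathcal S}$. A change of coordinates of this size alters the curvature only by $o(Re^{-\mathcal S})$, so it cannot remove the correction.

### 5.4 Special cases

For $N=1$ there are no roots, and we recover the known exactness of the one-loop metric. For $k=0$, equation (2) gives the first correction to the metric on the moduli space of calorons.

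The factors in (2) can be compared with a semiclassical computation. We have $\rho_{abc}=\tan\frac{\vartheta_a}2\tan\frac{\vartheta_b}2$, where $\vartheta_a$ and $\vartheta_b$ are the angles of the triangle $abc$ at $a$ and $b$. The product of the $\rho_{abc}^{-1}$ over $c\in j$ is precisely the angular factor in the fluctuation determinant of Fraser and Tong, Eq. (22) of [10]. It is natural to read the factors $\rho^{1/2}$ as the corresponding determinants of the mirror hypermultiplets.

The expansion also applies when several fundamental walls coincide, as long as at least two distinct positions remain. Then $I$ and $J$ are matrices. In an eigenbasis of $Y_-$, no row of $I$ vanishes, since $Y_-$ and $Y_+$ have no common eigenvalue. The complex gauge group therefore still acts freely, and the appendix supplies the limiting vacua. In this case $g^{(0)}$ has additional moduli localized at the walls, and (22) gives its first correction.

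## 6 Conclusions

We have expressed the exact metric on the Higgs branch, in generic abelian asymptotic directions, as a convergent series around a torus-invariant hyperkähler metric. The bulk enters through a normal form that is the same for all walls. The walls enter through a manifold of boundary values that is independent of the widths. For instantons on $TN_k$ with equal ranks, this proves the one-loop asymptotics of [1] and determines the first correction in closed form.

Our results have three limitations. The higher coefficients are determined recursively by (16), and we have not put them in closed form. Walls with Nahm poles, which arise when the ranks of the mirror theory are unequal, are not treated. Finally, the estimates are not uniform as three constituents become collinear. For three constituents in one slab, the normal form degenerates and (2) can diverge, a phenomenon related in [10] to soft instanton modes. A uniform expansion there would require a resonant normal form.

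## Appendix

### Existence of limiting vacua

Fix a generic $\vec y$. Suppose that $H^{\mathbb C}$ acts freely on the solutions of the complex equation in (4) for which $Y^L$ and $Y^R$ are conjugate to $z$. We show that every orbit contains a limiting vacuum, unique up to gauge transformations and $T$.

Consider the half-line solutions with limit $\vec y$, modulo gauge transformations that are trivial at $s=0$ and lie in $T$ at infinity. Kronheimer [21] proved that they form a hyperkähler manifold with the $L^2$ metric. The group $G$ acts with moment map proportional to $\vec Y(0)$. The map $Y(0)$ is an equivariant biholomorphism onto the adjoint orbit of $z$.

We therefore need a zero of the real moment map on a free $H^{\mathbb C}$-orbit. Such a zero is a minimum of the strictly convex Kempf–Ness function, so it is unique if it exists.

Suppose there is no minimum. Then the function is nonincreasing along some ray $e^{-t\eta}$. Its second derivative is proportional to the squared speed of the ray, which is therefore integrable. The distance traveled up to time $t$ is thus $O(\sqrt t)$. In particular, $|\phi|=O(\sqrt t)$.

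Equations (3) imply $\nabla^2Y_i=\sum_l[Y_l,[Y_l,Y_i]]$. Hence $|\vec Y(s)|^2$ is convex, and being bounded it is largest at the wall. Put $\Gamma=1+|\vec Y(0)|$. Cutting off a unit gauge parameter over a length $1/\Gamma$ shows that its Killing vector has squared norm $O(\Gamma)$. The moment map equation then gives $|d\Gamma|\le C\sqrt\Gamma$. So $\Gamma=O(t)$ along the ray.

The entries of $Y^L$, $Y^R$ and $\phi$ are finite sums of real exponentials in $t$. Since they grow at most polynomially, they converge. Semisimple orbits are closed, so the limit is again a solution of the complex equation with the same $z$. It is fixed by $e^{-t\eta}$, which contradicts freeness.

### Identities for the linear factors

Drop the indices $ab$ on $r$, $x$ and $z$. At $\zeta=\zeta_{ab}$ we have $\bar z\zeta=r+x$ and $z/\zeta=r-x$. Hence

$$\frac{y_{ab}}{\pi_{ab}}=\zeta\pi^*_{ab}=\frac{2r\zeta}{\sqrt{r+x}},\qquad\pi_{ba}=\frac{2r}{\sqrt{r-x}}.$$

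Their product is $4r^2\zeta/|z|$.

Expanding the square gives

$$|\pi_{cd}(\zeta)|^2=(1+|\zeta|^2)\big(r_{cd}+\vec n(\zeta)\cdot\vec y_{cd}\big),\qquad\vec n(\zeta)=\frac{(1-|\zeta|^2,\,-2\zeta)}{1+|\zeta|^2}\in\mathbb R\times\mathbb C.$$

The unit vector $\vec n(\zeta_{ab})$ points from $\vec y_a$ to $\vec y_b$. At this value of $\zeta$,

$$\Big|\frac{\pi_{cb}}{\pi_{ca}}\Big|^2=\frac{r_{bc}(1-\cos\vartheta_b)}{r_{ac}(1+\cos\vartheta_a)},\qquad\Big|\frac{\pi_{ac}}{\pi_{bc}}\Big|^2=\frac{r_{ac}(1-\cos\vartheta_a)}{r_{bc}(1+\cos\vartheta_b)}.$$

Since $r_{ac}\sin\vartheta_a=r_{bc}\sin\vartheta_b$, both equal $\tan\frac{\vartheta_a}2\tan\frac{\vartheta_b}2$. By the half-angle formulas, this is $\rho_{abc}$.
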